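# Balanced pairs and cotorsion triplets: a converse theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(\mathcal F,\mathcal H)$ and $(\mathcal G,\mathcal L)$ be complete hereditary cotorsion pairs of modules. Estrada, Pérez and Zhu proved that $\mathcal H=\mathcal G$ if and only if $(\mathcal F,\mathcal L)$ induces a balanced pair of representations of a non-discrete left and right rooted quiver. We show that no quiver is needed over commutative rings that are Noetherian or reduced: every such balanced pair $(\mathcal F,\mathcal L)$ is the product of a pair coming from a cotorsion triplet and the trivial pair. This fails for general commutative rings and for noncommutative Noetherian rings. For the latter we prove a substitute. We also extend the quiver theorem to all quivers with an arrow and to cotorsion pairs that need not be hereditary.

## 1. Introduction

Let $(\mathcal F,\mathcal H)$ and $(\mathcal G,\mathcal L)$ be complete hereditary cotorsion pairs in the category $\operatorname{Mod}R$ of left $R$-modules. If $\mathcal H=\mathcal G$, then $(\mathcal F,\mathcal G,\mathcal L)$ is called a *complete hereditary cotorsion triplet*. In that case $(\mathcal F,\mathcal L)$ is a balanced pair [EJTX, Theorem 4.1], [Chen, Proposition 2.6]. Enochs, Jenda, Torrecillas and Xu asked when the converse holds; see [EPZ, §1].

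We call $(\mathcal F,\mathcal L)$ a *hereditary balanced pair* if it is balanced and comes from two complete hereditary cotorsion pairs as above. The *trivial pair* $(\operatorname{Mod}R,\operatorname{Mod}R)$ is one. It comes from a triplet only if $R$ is quasi-Frobenius.

### Previous results

The general answers known to us are due to Estrada, Pérez and Zhu.

1. Balance implies $\mathcal H=\mathcal G$ under the additional hypotheses $\mathcal F\cap\mathcal H\subseteq\mathcal G$ and $\mathcal G\cap\mathcal L\subseteq\mathcal H$ [EPZ, Corollary 4.8].
2. Let $Q$ be a non-discrete left and right rooted quiver. Then $\mathcal H=\mathcal G$ if and only if the Holm–Jørgensen classes $(\Phi(\mathcal F),\Psi(\mathcal L))$ form a balanced pair in $\operatorname{Rep}(Q,\operatorname{Mod}R)$. This is their main theorem [EPZ, Corollary 6.5].

Later work treats particular pairs or keeps the hypotheses in (1). Estrada, Hu and Trlifaj proved the converse for the pair of Gorenstein projective and Gorenstein injective modules, and Mao studied triangular matrix rings; see the account in [RWZ, §1]. Ren, Wu and Zhu [RWZ, Theorem C] treat finite directed cleft extensions, assuming heredity and both inclusions in (1). Completeness of the induced cotorsion pairs for rooted quivers is proved in [Od] and [DLLX].

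### New results

Our first theorem removes both the quiver in (2) and the additional hypotheses in (1). For a large class of rings, the trivial pair is the only obstruction to the converse.

**Theorem A.** *Let $R$ be a commutative ring that is reduced or satisfies the ascending chain condition on annihilators; for example, any commutative Noetherian ring or integral domain. Let $(\mathcal F,\mathcal H)$ and $(\mathcal G,\mathcal L)$ be complete hereditary cotorsion pairs in $\operatorname{Mod}R$. Then $(\mathcal F,\mathcal L)$ is balanced if and only if there is a decomposition $R=R_1\times R_2$, with zero factors allowed, such that*

- *$\mathcal H$ and $\mathcal G$ contain the same $R_1$-modules, and*
- *$\mathcal F$ and $\mathcal L$ contain all $R_2$-modules.*

*In particular, if $R$ has no nontrivial idempotents and $\mathcal F\ne\operatorname{Mod}R$, then*
$$(\mathcal F,\mathcal L)\text{ is balanced}\iff\mathcal H=\mathcal G.$$

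Over noncommutative Noetherian rings, $\mathcal F$ and $\mathcal L$ are still the two orthogonals of a single class. Call a class *thick* if it is closed under summands and has the two-out-of-three property for short exact sequences.

**Theorem B.** *Let $R$ be left and right Noetherian, and let $(\mathcal F,\mathcal L)$ be a hereditary balanced pair. Then $\mathcal W=\mathcal G\cap\mathcal H$ is thick, and*
$$\mathcal F={}^\perp\mathcal W,\qquad \mathcal L=\mathcal W^\perp .$$
*There is an idempotent ideal $\mathfrak b$ such that $\mathcal W=\{G\in\mathcal G:\mathfrak bG=G\}$ and all $R/\mathfrak b$-modules lie in $\mathcal L$.*

Finally we extend (2) itself. For any quiver $Q$ put
$$\mathcal F_Q={}^\perp\operatorname{Rep}(Q,\mathcal H),\qquad \mathcal L_Q=\operatorname{Rep}(Q,\mathcal G)^\perp .$$
If $Q$ is left and right rooted, these classes are $\Phi(\mathcal F)$ and $\Psi(\mathcal L)$ [HJ, Theorems A and B].

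**Theorem C.** *Let $\mathcal C$ be an abelian category with enough projectives and injectives and with exact products and coproducts. Let $(\mathcal F,\mathcal H)$ and $(\mathcal G,\mathcal L)$ be complete cotorsion pairs in $\mathcal C$, not necessarily hereditary. Let $Q$ be any quiver with at least one arrow; loops, cycles and infinite paths are allowed. The following are equivalent.*

1. *$(\mathcal F_Q,\mathcal L_Q)$ is balanced in $\operatorname{Rep}(Q,\mathcal C)$.*
2. *$(\mathcal F,\mathcal L)$ is balanced, $\operatorname{Proj}\subseteq\mathcal H$ and $\operatorname{Inj}\subseteq\mathcal G$.*

*If both cotorsion pairs are hereditary, these conditions are equivalent to $\mathcal H=\mathcal G$.*

Section 7 shows that Theorem A fails if one drops the condition on the commutative ring, commutativity, or heredity.

The idea behind Theorem A is to consider the elements of $R$ whose action on every free module factors through $\mathcal H$. These form an ideal. A free-set argument shows that all modules killed by this ideal lie in $\mathcal L$. Closure of $\mathcal H$ under products then produces an idempotent.

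## 2. Preliminaries

In this section $\mathcal C$ is an abelian category with enough projectives and injectives. Orthogonals are taken with respect to $\operatorname{Ext}^1$.

A cotorsion pair $(\mathcal A,\mathcal B)$ is *complete* if every $M$ admits exact sequences $0\to B\to A\to M\to0$ and $0\to M\to B'\to A'\to0$ with $A,A'\in\mathcal A$ and $B,B'\in\mathcal B$. These are called a *special precover* and a *special preenvelope*. The pair is *hereditary* if $\operatorname{Ext}^i(\mathcal A,\mathcal B)=0$ for all $i\geq1$. Equivalently, $\mathcal A$ is closed under kernels of epimorphisms, or $\mathcal B$ is closed under cokernels of monomorphisms.

We use the following standard facts; see [GT].

- Both classes of a cotorsion pair are closed under extensions and summands. The left class is closed under coproducts and the right class under products. In $\operatorname{Mod}R$ the left class is closed under transfinite extensions (*Eklof's lemma*).
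- (*Salce's lemma.*) Suppose that $\mathcal A$ is closed under summands and that every $M$ admits an epimorphism from an object of $\mathcal A$ with kernel in $\mathcal A^\perp$. Then $(\mathcal A,\mathcal A^\perp)$ is a complete cotorsion pair.
- (*Eklof–Trlifaj.*) For a module $X$, the cotorsion pair $({}^\perp(X^\perp),X^\perp)$ is complete. Its left class consists of the summands of $\{R,X\}$-filtered modules. Every module embeds in a module of $X^\perp$ with $X$-filtered cokernel.

A pair $(\mathcal F,\mathcal L)$ is *balanced* if $\mathcal F$ is precovering, $\mathcal L$ is preenveloping, and every object has a $\operatorname{Hom}(-,\mathcal L)$-exact $\mathcal F$-resolution and a $\operatorname{Hom}(\mathcal F,-)$-exact $\mathcal L$-coresolution. In that case a short exact sequence is $\operatorname{Hom}(\mathcal F,-)$-exact if and only if it is $\operatorname{Hom}(-,\mathcal L)$-exact [Chen, Proposition 2.2]. We call such sequences *proper*.

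Conversely, splicing short exact sequences gives the following criterion.

**(2.1)** If every object has a $\operatorname{Hom}(-,\mathcal L)$-exact special $\mathcal F$-precover and a $\operatorname{Hom}(\mathcal F,-)$-exact special $\mathcal L$-preenvelope, then $(\mathcal F,\mathcal L)$ is balanced.

**Lemma 2.2.** *Let $(\mathcal F,\mathcal H)$ and $(\mathcal G,\mathcal L)$ be cotorsion pairs. If $(\mathcal F,\mathcal L)$ is balanced, then:*

- **(B1)** *every map from an object of $\mathcal F$ to an object of $\mathcal G$ factors through a projective;*
- **(B2)** *every map from an object of $\mathcal H$ to an object of $\mathcal L$ factors through an injective.*

*If both cotorsion pairs are complete, then (B1) and (B2) imply balance.*

*Proof.* A projective presentation $0\to K\to P\to G\to0$ of $G\in\mathcal G$ is $\operatorname{Hom}(-,\mathcal L)$-exact. By balance it is $\operatorname{Hom}(\mathcal F,-)$-exact, which gives (B1). Conversely, (B1) makes every short exact sequence ending in $\mathcal G$ exact under $\operatorname{Hom}(\mathcal F,-)$. The statements for (B2) are dual. Now apply (2.1). ∎

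**Lemma 2.3.** *Let $(\mathcal F,\mathcal H)$ and $(\mathcal G,\mathcal L)$ be cotorsion pairs with $(\mathcal F,\mathcal L)$ balanced.*

**(a)** *A sequence $0\to X\to Y\to Z\to0$ is proper if $X\in\mathcal H$ or $Z\in\mathcal G$. For a proper sequence, $Y\in\mathcal H$ implies $X\in\mathcal H$, and $Y\in\mathcal G$ implies $Z\in\mathcal G$.*

*If both cotorsion pairs are hereditary, then also:*

**(b)** *$\mathcal W=\mathcal G\cap\mathcal H$ is thick.*

**(c)** *$\operatorname{Proj}\subseteq\mathcal H$ if and only if $\mathcal G\subseteq\mathcal H$. Dually, $\operatorname{Inj}\subseteq\mathcal G$ if and only if $\mathcal H\subseteq\mathcal G$.*

*Proof.* (a) The first claim is clear. For a proper sequence, the maps $\operatorname{Ext}^1(F,X)\to\operatorname{Ext}^1(F,Y)$ and $\operatorname{Ext}^1(Z,L)\to\operatorname{Ext}^1(Y,L)$ are injective for all $F\in\mathcal F$ and $L\in\mathcal L$.

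(b) The class $\mathcal W$ is closed under extensions and summands. If $X,Y\in\mathcal W$, then $Z\in\mathcal H$ by heredity and $Z\in\mathcal G$ by (a). The remaining case is dual.

(c) Assume $\operatorname{Proj}\subseteq\mathcal H$, and take a projective presentation $0\to K\to P\to G\to0$ of $G\in\mathcal G$. Then $K\in\mathcal H$ by (a), so $G\in\mathcal H$ by heredity. The converse holds because $\operatorname{Proj}\subseteq\mathcal G$. ∎

## 3. Ideals attached to a hereditary balanced pair

In Sections 3–5, $(\mathcal F,\mathcal L)$ is a hereditary balanced pair in $\operatorname{Mod}R$, and $\mathcal W=\mathcal G\cap\mathcal H$. In this section $R$ is arbitrary. We write $E(M)$ for the injective hull of $M$, and $[\mathcal H]$ for the ideal of maps that factor through a module of $\mathcal H$.

For $r\in R$, let $\rho_r:R\to R$ be right multiplication by $r$. For each cardinal $\kappa\geq1$ put
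$$I_\kappa=\{r\in R:\ \rho_r^{(\kappa)}:R^{(\kappa)}\to R^{(\kappa)}\text{ lies in }[\mathcal H]\}.$$
These are two-sided ideals, and they decrease as $\kappa$ grows. Put
$$T=I_1,\qquad I=\bigcap_\kappa I_\kappa .$$
Then $I=I_\kappa$ for all large $\kappa$. The ideal $T$ is the union of the images of all maps $H\to R$ with $H\in\mathcal H$.

**Lemma 3.1.**

**(a)** *If $H\in\mathcal H$, then $E(H)/H\in\mathcal W$. Hence $\mathcal W$ is closed under injective hulls, and a module of $\mathcal H$ that embeds in a module of $\mathcal W$ lies in $\mathcal W$.*

**(b)** *Let $\pi:M\to G$ be an epimorphism with $G\in\mathcal G$, and let $P$ be projective. Every map $P\to G$ in $[\mathcal H]$ has the form $\pi\theta$ with $\theta\in[\mathcal H]$.*

**(c)** *Let $0\to K\xrightarrow{\iota}P_0\xrightarrow{p}G\to0$ be exact, with $P_0$ projective and $G\in\mathcal G$. There is $\sigma:P_0\to K$ with $1_K-\sigma\iota\in[\mathcal H]$.*

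**(d)** *$\mathcal L=\mathcal W^\perp$, and $W=TW$ for all $W\in\mathcal W$.*

*Proof.* (a) Take a special preenvelope $0\to H\to L\to G\to0$. By (B2), the map $H\to L$ extends to $v:E(H)\to L$. The inclusion $H\to E(H)$ extends to $u:L\to E(H)$. Since $uv$ fixes $H$, it is an automorphism of $E(H)$. The induced automorphism of $E(H)/H$ factors through $G$, so $E(H)/H\in\mathcal G$. This module lies in $\mathcal H$ by heredity.

The other claims follow from thickness, because $H\subseteq W$ makes $E(H)$ a summand of $E(W)$.

(b) Write the map as $P\xrightarrow{a}H\xrightarrow{b}G$ with $H\in\mathcal H$. Take a special precover $q:F\to H$. Then $F\in\mathcal F\cap\mathcal H$. We have $a=qa'$ by projectivity and $bq=\pi b'$ by (B1). Put $\theta=b'a'$.

(c) Take a special precover $0\to H\to F\xrightarrow{q}G\to0$. There is $u:P_0\to F$ with $qu=p$, and by (B1) there is $v:F\to P_0$ with $pv=q$. Hence $1-vu=\iota\sigma$ for some $\sigma$. The restriction of $vu$ to $K$ is $1_K-\sigma\iota$, and it factors through $H$.

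(d) Let $M\in\mathcal W^\perp$. By (a), every map $H\to M$ with $H\in\mathcal H$ extends to $E(H)$. In the situation of (c), let $g:K\to M$. Then $g-g\sigma\iota$ factors through an injective module, so it extends to $P_0$. Thus $g$ extends to $P_0$, and $\operatorname{Ext}^1(G,M)=0$. This proves $\mathcal W^\perp\subseteq\mathcal L$, and the reverse inclusion is clear.

Now let $\pi:P\to W$ be onto, with $P$ free and $W\in\mathcal W$. By (b), $\pi=\pi\theta$ with $\theta\in[\mathcal H]$. Since $\theta(P)\subseteq TP$, we get $W=TW$. ∎

The class $\mathcal H$ need not be closed under direct sums, so $I$ may be smaller than $T$. To produce elements of $I$ we use Hajnal's free set theorem [Ha]:

> Let $\mu<\kappa$ be infinite cardinals, and let $Y_\alpha\subseteq\kappa$ satisfy $|Y_\alpha|<\mu$ for all $\alpha<\kappa$. Then there is $\Gamma\subseteq\kappa$ of cardinality $\kappa$ such that $\beta\notin Y_\alpha$ for all distinct $\alpha,\beta\in\Gamma$.

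**Proposition 3.2.** *There is a subset $S\subseteq R$ with the following properties.*

**(i)** *For every family $(s_\gamma)_{\gamma\in\Gamma}$ in $S$, the endomorphism $\bigoplus_\gamma\rho_{s_\gamma}$ of $R^{(\Gamma)}$ lies in $[\mathcal H]$. In particular $S\subseteq I$.*

**(ii)** *Every module annihilated by $S$ lies in $\mathcal L$.*

*Proof.* First fix $G\in\mathcal G$. Choose a projective presentation $0\to K\xrightarrow{\iota}P_0\to G\to0$ and an epimorphism $\pi:P\to K$ with $P$ free. Call $\theta\in\operatorname{End}P$ *good* if
$$\pi-\pi\theta=\sigma\iota\pi\quad\text{for some }\sigma:P_0\to K.$$
By heredity $K\in\mathcal G$. So Lemma 3.1(c) and (b) give a good endomorphism in $[\mathcal H]$.

We claim that there is a good $\theta$ with $\theta^{(\kappa)}\in[\mathcal H]$ for every $\kappa$. Let $\mu$ be an uncountable cardinal larger than $|P|$ and $|\operatorname{End}P|$, and let $\kappa>\mu$ be regular. Apply the preceding paragraph to $G^{(\kappa)}$, $\iota^{(\kappa)}$ and $\pi^{(\kappa)}$. This gives a good $\Theta\in\operatorname{End}(P^{(\kappa)})$ in $[\mathcal H]$.

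Let $\Theta_{\beta\alpha}$ be the component of $\Theta$ from copy $\alpha$ to copy $\beta$. Taking diagonal components in the defining equation shows that every $\Theta_{\alpha\alpha}$ is good. The sets $\{\beta:\Theta_{\beta\alpha}\ne0\}$ have cardinality less than $\mu$. By the free set theorem there is $\Gamma\subseteq\kappa$ of cardinality $\kappa$ with $\Theta_{\beta\alpha}=0$ for all distinct $\alpha,\beta\in\Gamma$. By regularity we may also assume that $\Theta_{\alpha\alpha}=\theta$ is independent of $\alpha\in\Gamma$. Then $\theta^{(\Gamma)}$ is the composite
$$P^{(\Gamma)}\hookrightarrow P^{(\kappa)}\xrightarrow{\Theta}P^{(\kappa)}\twoheadrightarrow P^{(\Gamma)},$$
so it lies in $[\mathcal H]$.

Thus the sets $\{\theta\text{ good}:\theta^{(\kappa)}\in[\mathcal H]\}$ are all nonempty. They decrease with $\kappa$ inside the set $\operatorname{End}P$, so they are eventually constant. This proves the claim.

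Fix such a $\theta$, and let $S_G$ be the set of its matrix entries. For $s\in S_G$, the map $\rho_s$ has the form $R\to P\xrightarrow{\theta}P\to R$. Hence $\bigoplus_{\gamma\in\Gamma}\rho_{s_\gamma}$ factors through $\theta^{(\Gamma)}$, and $S_G$ satisfies (i).

Suppose that $S_GX=0$, and let $g:K\to X$. Then $g\pi\theta=0$, so $g\pi=g\sigma\iota\pi$ and therefore $g=g\sigma\iota$. We have shown that
$$S_GX=0\ \Longrightarrow\ \operatorname{Ext}^1(G,X)=0.\tag{$*$}$$

Finally, suppose that no subset satisfying (i) satisfies (ii). For each subset $S$ satisfying (i), choose $G_S\in\mathcal G$ and a module $X_S$ with $SX_S=0$ and $\operatorname{Ext}^1(G_S,X_S)\neq0$. Put $G=\bigoplus_SG_S$. For $S=S_G$ the module $X_S$ contradicts $(*)$. ∎

Write $\ell(Y)$ for the left annihilator of a subset $Y\subseteq R$. The use of products in the next proof follows a classical idea of Chase [Cha].

**Proposition 3.3.** *Let $\mathfrak a\subseteq T$ be a two-sided ideal such that all $R/\mathfrak a$-modules lie in $\mathcal L$. Suppose that there are $n\geq1$ and $x_1,\dots,x_k\in\mathfrak a^{n+1}$ with*
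$$\ell(x_1,\dots,x_k)=\ell(\mathfrak a^n).\tag{$\dagger$}$$
*Then $\mathfrak b=\mathfrak a^{n+1}$ is idempotent and finitely generated as a right ideal, and all $R/\mathfrak b$-modules lie in $\mathcal L$.*

*Proof.* The last claim holds because $\mathcal L$ is closed under extensions.

Put $\mathfrak n=\ell(\mathfrak a^n)$ and $D(M)=\{m\in M:\mathfrak nm=0\}$. The functor $D$ commutes with products, and $\mathfrak a^nM\subseteq D(M)$.

Let $E$ be injective and $m\in D(E)$. By $(\dagger)$, the map $R/\mathfrak n\to R^k$, $1\mapsto(x_j)$, is injective. So the map $R/\mathfrak n\to E$, $1\mapsto m$, extends to $R^k$, and $m\in\sum x_jE$. Thus $D(E)\subseteq\mathfrak bE$.

Let $H\in\mathcal H$. Since $H/\mathfrak bH\in\mathcal L$, the quotient map $H\to H/\mathfrak bH$ factors through an injective module by (B2). It therefore kills $D(H)$. Hence $D(H)\subseteq\mathfrak a^{n+1}H\subseteq\mathfrak a^nH\subseteq D(H)$, and
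$$D(H)=\mathfrak a^mH\qquad(H\in\mathcal H,\ m\geq n).$$

We claim that some finitely generated right ideal $J\subseteq\mathfrak b$ satisfies $D(H)=JH$ for all $H\in\mathcal H$. If not, choose for each such $J$ a module $H_J\in\mathcal H$ and an element $h_J\in D(H_J)\setminus JH_J$. The product $H=\prod_JH_J$ lies in $\mathcal H$, so $(h_J)\in D(H)=\mathfrak bH$. Then $(h_J)\in J_0H$ for some finitely generated right ideal $J_0\subseteq\mathfrak b$. This is false in the coordinate $J_0$, which proves the claim.

So $JH=\mathfrak a^mH$ for all $H\in\mathcal H$ and $m\geq n$. Applying all maps $H\to R$ and summing gives $JT=\mathfrak a^mT$ for all $m\geq n$. Since $\mathfrak a\subseteq T$, we obtain
$$\mathfrak b\subseteq\mathfrak a^nT=JT\subseteq J\subseteq\mathfrak b,\qquad \mathfrak b\subseteq\mathfrak a^nT=\mathfrak a^{2n+2}T\subseteq\mathfrak b^2 .$$
Hence $\mathfrak b=J=\mathfrak b^2$. ∎

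**Remark 3.4.** Condition $(\dagger)$ can be met for every ideal $\mathfrak a$ if $R$ satisfies the ascending chain condition on left annihilators and on right annihilators. The first condition gives $n$ with $\ell(\mathfrak a^n)=\ell(\mathfrak a^{n+1})$. The second is equivalent to the descending chain condition on left annihilators. It gives a finite subset of $\mathfrak a^{n+1}$ with the same left annihilator as $\mathfrak a^{n+1}$.

## 4. Proof of Theorem A

In this section $R$ is commutative. We use the following observation twice.

**(4.1)** Suppose that every nonzero element of $M$ has a nonzero multiple $y$ such that $Ry$ embeds in a member of a class $\mathcal X$. Then $M$ embeds in the injective hull of a direct sum of members of $\mathcal X$.

Indeed, a maximal independent family of such submodules $Ry$ has essential sum in $M$.

The next lemma replaces Remark 3.4 for reduced rings.

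**Lemma 4.2.** *Let $R$ be reduced, and let $S$ be as in Proposition 3.2. There are $v_1,\dots,v_k\in I$ with $\operatorname{ann}(v_1,\dots,v_k)\subseteq\operatorname{ann}(S)$.*

*Proof.* Put $\mathfrak c=\operatorname{ann}(S)$.

*Step 1. For every family $(s_\gamma)$ in $S$, the module $W=\bigoplus_\gamma R[1/s_\gamma]$ lies in $\mathcal W$.*

Let $P=\bigoplus_\gamma R[x]$, and let $\delta$ be multiplication by $s_\gamma x$ on the summand $\gamma$. By Proposition 3.2(i), $\delta\in[\mathcal H]$. There is an exact sequence
$$0\to P\xrightarrow{1-\delta}P\to W\to0.$$
For $F\in\mathcal F$, the map $1-\delta$ induces the identity on $\operatorname{Ext}^1(F,P)$ and on $\operatorname{Ext}^2(F,P)$. So the sequence is proper and $W\in\mathcal H$. By Lemma 2.3(a), also $W\in\mathcal G$.

*Step 2. For every $\kappa$, the module $(R/\mathfrak c)^{(\kappa)}$ embeds in a module of $\mathcal W$.*

A nonzero element $z$ has a coordinate $r+\mathfrak c$ with $rs\ne0$ for some $s\in S$. Put $y=rsz$. If $ty=0$, then $tr^2s\in\mathfrak c$, so $tr^2s^2=0$ and $trs=0$. Hence $\operatorname{ann}(y)=\operatorname{ann}(rs)$. Thus $y\neq0$ and $Ry\cong Rrs$. Since $R$ is reduced, $Rs$ embeds in $R[1/s]$. The claim follows from (4.1), Step 1 and Lemma 3.1(a).

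*Step 3.* Choose an uncountable regular cardinal $\kappa>|R|$ with $I_\kappa=I$. By Step 2 there is a map $g:R^{(\kappa)}\to W$ with $W\in\mathcal W$ and kernel $\mathfrak c^{(\kappa)}$. Choose an epimorphism $\pi:R^{(\Lambda)}\to W$. By Lemma 3.1(b), $g=\pi\phi$ with $\phi\in[\mathcal H]$.

Let $(e_\alpha)$ and $(e'_\lambda)$ be the standard bases of $R^{(\kappa)}$ and $R^{(\Lambda)}$. The supports of the vectors $\phi(e_\alpha)$ are finite. By the $\Delta$-system lemma, there is $\Gamma\subseteq\kappa$ of cardinality $\kappa$ such that the supports for any two distinct indices in $\Gamma$ meet in the same set $\Lambda_0$. There are fewer than $\kappa$ finite tuples in $R$. So, after shrinking $\Gamma$ without changing its cardinality, we have
$$\phi(e_\alpha)=c+\sum_{j=1}^kv_j\,e'_{\lambda(\alpha,j)}\qquad(\alpha\in\Gamma).$$
Here $c\in R^{(\Lambda_0)}$, $k$ and the $v_j$ do not depend on $\alpha$. The indices $\lambda(\alpha,j)$ are pairwise distinct and lie outside $\Lambda_0$.

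Fix $j$. Restricting $\phi$ to $R^{(\Gamma)}$ and projecting to the coordinates $\lambda(\alpha,j)$, $\alpha\in\Gamma$, gives $\rho_{v_j}^{(\Gamma)}$. Hence $v_j\in I_\kappa=I$.

If $r$ kills all $v_j$, then $\phi(re_\alpha-re_\beta)=0$ for distinct $\alpha,\beta\in\Gamma$. So $re_\alpha-re_\beta\in\ker g$, and $r\in\mathfrak c$. ∎

**Proposition 4.3.** *Let $R$ be as in Theorem A. If $\operatorname{Proj}\subseteq\mathcal H$, then $\mathcal H=\mathcal G$.*

*Proof.* By Lemma 2.3(c) we have $\mathcal W=\mathcal G$, and it suffices to show that $\operatorname{Inj}\subseteq\mathcal W$.

*Step 1. $\mathcal W$ is closed under products.*

Let $z=(z_\lambda)$ be a nonzero element of a product $R^\Lambda$. We show that $z$ has a nonzero multiple $y$ such that $Ry$ embeds in a free module.

- If $R$ satisfies the ascending chain condition on annihilators, it also satisfies the descending one. Then $\operatorname{ann}(z)$ is the annihilator of finitely many coordinates, and we take $y=z$.
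- If $R$ is reduced, choose $z_\lambda\ne0$ and take $y=z_\lambda z$. Then $Ry\cong Rz_\lambda$.

By (4.1), every submodule of $R^\Lambda$ embeds in the injective hull of a free module. By Lemma 3.1(a), every submodule of $R^\Lambda$ that lies in $\mathcal H$ therefore lies in $\mathcal W$.

Given $W_i\in\mathcal W$, choose exact sequences $0\to K_i\to P_i\to W_i\to0$ with $P_i$ free. Then $K_i,P_i\in\mathcal W$. The modules $\prod K_i$ and $\prod P_i$ lie in $\mathcal H$ and embed in a product of copies of $R$. So they lie in $\mathcal W$, and by thickness so does $\prod W_i$.

*Step 2. $\mathcal W$ is closed under direct limits.*

This holds for every thick left class of a cotorsion pair, by an argument of Gillespie [Gi], which we recall. It suffices to treat continuous well-ordered systems $(W_\alpha)$; see [AR, Corollary 1.7 and the subsequent remark]. The kernel $N$ of $\bigoplus W_\alpha\to\varinjlim W_\alpha$ is the increasing union of the modules $N_\beta=\ker(\bigoplus_{\alpha\leq\beta}W_\alpha\to W_\beta)$. We have $N_0=0$, and for $\beta>0$,
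$$N_\beta\Big/\bigcup_{\gamma<\beta}N_\gamma\ \cong\ \varinjlim_{\gamma<\beta}W_\gamma\in\mathcal W.$$
So $N\in\mathcal W$ by Eklof's lemma, and $\varinjlim W_\alpha\in\mathcal W$ by thickness.

*Step 3. For every finitely generated proper ideal $J$, there are $W_J\in\mathcal W$ and $0\neq w_J\in W_J$ with $Jw_J=0$.*

By Lemma 3.1(a), all terms of the minimal injective resolution $E^\bullet$ of $R$ lie in $\mathcal W$. Suppose that $\operatorname{Hom}(R/J,E^i)=0$ for all $i$. Let $K_\bullet$ be the Koszul complex on a finite generating set of $J$. Its homology is killed by $J$, so each complex $\operatorname{Hom}(K_\bullet,E^i)$ is acyclic. Since $K_\bullet$ is a bounded complex of free modules, $\operatorname{Hom}(K_\bullet,R)\simeq\operatorname{Hom}(K_\bullet,E^\bullet)$ is acyclic. But its top cohomology is $R/J\neq0$, a contradiction.

*Step 4.* Let $\mathfrak m$ be a maximal ideal, and let $J,J'$ range over the finitely generated ideals contained in $\mathfrak m$. By Steps 1 and 2,
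$$Y=\varinjlim_J\ \prod_{J'\supseteq J}W_{J'}\in\mathcal W,$$
where the transition maps are the projections. The image of $(w_{J'})$ in $Y$ is nonzero and is killed by $\mathfrak m$. So $E(R/\mathfrak m)$ is a summand of $E(Y)\in\mathcal W$. Every injective module is a summand of a product of modules $E(R/\mathfrak m)$, so $\operatorname{Inj}\subseteq\mathcal W$. ∎

**Proof of Theorem A.** Suppose that a decomposition as in the theorem exists. Over $R_1$ the pair comes from a complete hereditary cotorsion triplet, and over $R_2$ it is trivial. So it is balanced.

Conversely, let $(\mathcal F,\mathcal L)$ be balanced, and take $S$ from Proposition 3.2. We choose an ideal $\mathfrak a$ with $S\subseteq\mathfrak a\subseteq I$ that satisfies $(\dagger)$.

- Under the chain condition, take $\mathfrak a=I$ and use Remark 3.4.
- If $R$ is reduced, let $\mathfrak a$ be generated by $S$ and the elements $v_j$ of Lemma 4.2. Then $\operatorname{ann}(\mathfrak a)=\operatorname{ann}(v_1,\dots,v_k)=\operatorname{ann}(v_1^2,\dots,v_k^2)$. So $(\dagger)$ holds with $n=1$.

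Proposition 3.3 gives a finitely generated idempotent ideal $\mathfrak b\subseteq I$ such that all $R/\mathfrak b$-modules lie in $\mathcal L$. By Nakayama's lemma, $\mathfrak b=Re$ for an idempotent $e$. Put $R_1=Re$ and $R_2=R(1-e)$. Each of the four classes decomposes along $\operatorname{Mod}R=\operatorname{Mod}R_1\times\operatorname{Mod}R_2$, and we obtain a hereditary balanced pair over each factor.

All $R_2$-modules lie in $\mathcal L$, so every proper sequence of $R_2$-modules splits. Applying this to special $\mathcal F$-precovers shows that all $R_2$-modules lie in $\mathcal F$.

Since $e\in I$, the identity of every free $R_1$-module lies in $[\mathcal H]$. So all projective $R_1$-modules lie in $\mathcal H$. The ring $R_1$ inherits the hypothesis on $R$, and Proposition 4.3 shows that $\mathcal H$ and $\mathcal G$ agree over $R_1$. ∎

## 5. Proof of Theorem B

Thickness of $\mathcal W$ and the equality $\mathcal L=\mathcal W^\perp$ were proved in Lemmas 2.3 and 3.1. By Proposition 3.2 and Remark 3.4, we may apply Proposition 3.3 to $\mathfrak a=T$. This gives an idempotent ideal $\mathfrak b=T^{n+1}$ such that all $R/\mathfrak b$-modules lie in $\mathcal L$. By Lemma 3.1(d), $W=\mathfrak bW$ for every $W\in\mathcal W$.

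As in [EPZ, Lemma 5.1], the class $\mathcal H$ is closed under direct sums. Indeed, for $H_i\in\mathcal H$ the sequence
$$0\to\bigoplus H_i\to\bigoplus E(H_i)\to\bigoplus E(H_i)/H_i\to0$$
ends in $\mathcal G$ and has injective middle term, so Lemma 2.3(a) applies.

By a theorem of Whitehead [Wh], every idempotent ideal of a left and right Noetherian ring is the trace ideal of a projective left module. Let $P$ be projective with trace ideal $\mathfrak b$. Then $P=\mathfrak bP$, and every module $M$ with $M=\mathfrak bM$ is a quotient of some $P^{(\kappa)}$. Since $P^{(\kappa)}=TP^{(\kappa)}$, this module is a quotient of a direct sum of modules of $\mathcal H$, hence a summand of one. So $P^{(\kappa)}\in\mathcal W$.

Let $G\in\mathcal G$ satisfy $G=\mathfrak bG$, and choose an exact sequence
$$0\to K\to P^{(\kappa)}\to G\to0 .$$
Then $K\in\mathcal H$ by Lemma 2.3(a), so $G\in\mathcal H$. Thus $G$ and $K$ lie in $\mathcal W$. This proves the description of $\mathcal W$. It also shows that every $W\in\mathcal W$ is a quotient of a projective module with kernel in $\mathcal W$.

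Now let $M\in{}^\perp\mathcal W$. By the last statement, every map from $M$ to a module of $\mathcal W$ factors through a projective. So for $H\in\mathcal H$, every map $M\to E(H)/H$ lifts to $E(H)$, and $\operatorname{Ext}^1(M,H)=0$. Hence ${}^\perp\mathcal W\subseteq\mathcal F$. The reverse inclusion is clear. ∎

**Corollary 5.1.** *Let $R$ have finite global dimension. Suppose that $R$ is either a ring as in Theorem A without nontrivial idempotents, or a left and right Noetherian ring without nontrivial idempotent ideals. Then the only hereditary balanced pairs in $\operatorname{Mod}R$ are $(\operatorname{Proj},\operatorname{Inj})$ and the trivial pair.*

*Proof.* If the pair is not trivial, Theorem A or Theorem B gives $\operatorname{Proj}\subseteq\mathcal W$. By thickness, $\mathcal W=\operatorname{Mod}R$. ∎

This applies to Dedekind domains, to polynomial rings in finitely many variables over a field, and to Weyl algebras over a field of characteristic zero.

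## 6. Proof of Theorem C

The last assertion of the theorem follows from Lemma 2.3(c) and the fact that triplets give balanced pairs. We prove that (1) and (2) are equivalent. Both conditions are self-dual, since $\operatorname{Rep}(Q,\mathcal C)^{\rm op}=\operatorname{Rep}(Q^{\rm op},\mathcal C^{\rm op})$.

Evaluation at a vertex $i$ has an exact left adjoint $f_i$. Here $f_i(M)_j$ is the coproduct of copies of $M$ indexed by the paths from $i$ to $j$. Hence
$$\operatorname{Ext}^1(f_iM,X)\cong\operatorname{Ext}^1(M,X_i).$$
It follows that $f_i\mathcal F\subseteq\mathcal F_Q$ and that $(\mathcal F_Q,\operatorname{Rep}(Q,\mathcal H))$ is a cotorsion pair. The category $\operatorname{Rep}(Q,\mathcal C)$ has enough projectives, and they are projective at each vertex. The dual statements also hold.

An arrow $\alpha:i\to j$ gives a map $\hat\alpha:f_jM\to f_iM$ by composing paths with $\alpha$. Let $s_iM$ be the representation with $M$ at $i$, zero elsewhere, and all arrows zero.

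**(1) ⇒ (2).** By Lemma 2.2, (B1) and (B2) hold in $\operatorname{Rep}(Q,\mathcal C)$.

A map $F\to G$ with $F\in\mathcal F$ and $G\in\mathcal G$ has an adjoint $f_iF\to s_iG$, which factors through a projective representation. Evaluating at $i$ shows that $F\to G$ factors through a projective. So (B1) holds in $\mathcal C$, and dually so does (B2). Hence $(\mathcal F,\mathcal L)$ is balanced.

Now let $0\to P\xrightarrow{u}Y\to F\to0$ be exact, with $P$ projective and $F\in\mathcal F$. Choose an arrow $\alpha:i\to j$, possibly a loop, and form the pushout
$$\begin{array}{ccc}f_jP&\xrightarrow{\ f_j(u)\ }&f_jY\\ {\scriptstyle\hat\alpha}\big\downarrow&&\big\downarrow{\scriptstyle w'}\\ f_iP&\xrightarrow{\quad w\quad}&X.\end{array}$$
Then $X$ is an extension of $f_jF$ by $f_iP$, so $X\in\mathcal F_Q$.

The epimorphism $\varepsilon:f_iP\to s_iP$ adjoint to $1_P$ satisfies $\varepsilon\hat\alpha=0$. So $\varepsilon=\varepsilon'w$ for some $\varepsilon':X\to s_iP$. Since $s_iP\in\operatorname{Rep}(Q,\mathcal G)$, (B1) gives $t:X\to f_iP$ with $\varepsilon t=\varepsilon'$.

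Let $\tau:P\to(f_iP)_i$ be adjoint to $tw$. Since $\varepsilon tw=\varepsilon$, the component of $\tau$ at the trivial path is $1_P$. The adjoint of $tw\hat\alpha$ is $(f_iP)_\alpha\circ\tau:P\to(f_iP)_j$, whose component at the path $\alpha$ is therefore $1_P$. But $tw\hat\alpha=tw'f_j(u)$, so this adjoint factors through $u$. Thus $u$ splits.

This proves $\operatorname{Proj}\subseteq\mathcal H$. Dually, $\operatorname{Inj}\subseteq\mathcal G$.

**(2) ⇒ (1).** We verify (B1) in $\operatorname{Rep}(Q,\mathcal C)$ and the completeness of $(\mathcal F_Q,\operatorname{Rep}(Q,\mathcal H))$. Duality and Lemma 2.2 then finish the proof.

*Condition (B1).* Let $0\to K\to Z\to Y\to0$ be a projective presentation of $Y\in\operatorname{Rep}(Q,\mathcal G)$. At each vertex $Y_i\in\mathcal G$ and $Z_i\in\operatorname{Proj}\subseteq\mathcal H$. So $K_i\in\mathcal H$ by Lemma 2.3(a). Hence every map from an object of $\mathcal F_Q$ to $Y$ lifts to $Z$.

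*Coproducts of objects of $\mathcal F\cap\mathcal H$ lie in $\mathcal H$.* Embed $U\in\mathcal F\cap\mathcal H$ in an injective object. That object lies in $\mathcal G$, so by (B1) the embedding factors through a projective $P$. We obtain an exact sequence $0\to U\to P\to G\to0$, and $G\in\mathcal G$ by Lemma 2.3(a). A coproduct of such sequences ends in $\mathcal G$ and has projective middle term. So its first term lies in $\mathcal H$, again by Lemma 2.3(a).

*Completeness.* Let $X$ be a representation. Choose special $\mathcal F$-precovers $F_i\to X_i$ and lift the arrows of $X$ to them. This gives an epimorphism $F\to X$ with $F\in\operatorname{Rep}(Q,\mathcal F)$ and kernel in $\operatorname{Rep}(Q,\mathcal H)$. Consider the standard sequence
$$0\to A=\bigoplus_{\alpha:i\to j}f_j(F_i)\longrightarrow B=\bigoplus_if_i(F_i)\longrightarrow F\to0,$$
whose first map is $\hat\alpha-f_j(F_\alpha)$ on the summand $\alpha$.

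This sequence is split exact at each vertex $k$. Indeed, $B_k$ is a coproduct over all paths ending at $k$, and $A_k$ is the same coproduct over the nontrivial paths. The map $A_k\oplus F_k\to B_k$ is the identity minus a map that lowers path length, so it is invertible.

Choose special preenvelopes $0\to F_i\to U_i\to F_i'\to0$. Then $U_i\in\mathcal F\cap\mathcal H$. The representation $A$ embeds in $A'=\bigoplus_{\alpha:i\to j}f_j(U_i)$ with cokernel in $\mathcal F_Q$. By the statement on coproducts, $A'\in\operatorname{Rep}(Q,\mathcal H)$.

Pushing out along $A\to A'$ gives an exact sequence $0\to A'\to B'\to F\to0$. Here $B'$ is an extension of $A'/A$ by $B$, so $B'\in\mathcal F_Q$. The composite $B'\to F\to X$ is an epimorphism with kernel in $\operatorname{Rep}(Q,\mathcal H)$. Salce's lemma gives completeness. ∎

## 7. The hypotheses cannot be dropped

We write $M[r]=\{m\in M:rm=0\}$, and $\operatorname{Add}M$ for the class of summands of direct sums of copies of $M$.

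### 7.1. Theorems A and B fail for a commutative local ring

Let $V=\mathbb Z_p$ and $U=\mathbb Q_p/\mathbb Z_p$. Consider the trivial extensions
$$R_0=V\ltimes U,\qquad R=V\ltimes(U\oplus\mathbb F_p).$$
The ring $R$ is local with maximal ideal $\mathfrak m=pR\oplus\mathbb F_p$, and $R[1/p]=\mathbb Q_p$.

Let $\mathcal F$ be the class of $R$-modules that admit a map to a free module with $p$-power torsion kernel. It is closed under submodules. Such a map becomes a split monomorphism after inverting $p$, so:

$(\ddagger)$ Every map from a module of $\mathcal F$ to a $\mathbb Q_p$-vector space factors through a free $R$-module.

Put $C=\operatorname{Hom}_V(R,U)$. Then $C[1/p]\cong\mathbb Q_p$. Since $\operatorname{End}_V(U)=V$, we have $R_0\cong\operatorname{Hom}_V(R_0,U)\subseteq C$, with quotient killed by $p$. The composite $C\xrightarrow{p}R_0\xrightarrow{p}R$ is thus a well-defined map $b:C\to R$ whose kernel is killed by $p^2$.

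The module $C^{(\kappa)}$ embeds in the injective $R$-module $\operatorname{Hom}_V(R,U^{(\kappa)})$. As a $V$-module, the cokernel is $\widehat{V^{(\kappa)}}/V^{(\kappa)}$, where the hat denotes $p$-adic completion. Since $p$ acts bijectively on this cokernel, $(\ddagger)$ gives $C^{(\kappa)}\in\mathcal H:=\mathcal F^\perp$.

Let $M$ be any module. Direct sums of copies of the sequence $0\to C[x]\xrightarrow{1-px}C[x]\to\mathbb Q_p\to0$ give an exact sequence
$$0\to C^{(\kappa)}\to C^{(\kappa)}\to M[1/p]\to0.$$
Pull it back along $M\to M[1/p]$ to get
$$0\to C^{(\kappa)}\to F\to M\to0.$$
The map $F\to C^{(\kappa)}\xrightarrow{b^{(\kappa)}}R^{(\kappa)}$ has $p$-power torsion kernel, so $F\in\mathcal F$. Hence $(\mathcal F,\mathcal H)$ is a complete hereditary cotorsion pair.

Put $\mathcal L=\mathbb Q_p^\perp$ and $\mathcal G={}^\perp\mathcal L$. This cotorsion pair is complete. It is hereditary because $\operatorname{pd}_RR[1/p]\leq1$.

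The special precovers above are pullbacks of sequences ending in $\mathbb Q_p$-vector spaces, so they are $\operatorname{Hom}(-,\mathcal L)$-exact. The Eklof–Trlifaj special $\mathcal L$-preenvelopes end in $\mathbb Q_p$-vector spaces, so they are $\operatorname{Hom}(\mathcal F,-)$-exact by $(\ddagger)$. By (2.1), $(\mathcal F,\mathcal L)$ is a hereditary balanced pair.

It is not trivial: $\mathbb Q_p$ is not projective, so $\mathbb Q_p\notin\mathcal F$ by $(\ddagger)$.

It does not come from a triplet either. We have $R/\mathfrak m\in\mathcal F$. The projection $\mathfrak m\to\mathbb F_p\subseteq R$ does not extend to $R$, because every element of $R$ that kills $p$ also kills $\mathbb F_p$. So $\operatorname{Ext}^1(R/\mathfrak m,R)\neq0$, and $R\in\mathcal G\setminus\mathcal H$.

Finally, $R\notin\mathcal H$ gives $T\subseteq\mathfrak m$. So every $W\in\mathcal W$ satisfies $W=\mathfrak m^2W=p^2W$. All modules of $\mathcal G$ are flat, so $W[p]=\operatorname{ann}(p)W=0$. Thus $W$ is a $\mathbb Q_p$-vector space, and hence an injective $R$-module. Therefore ${}^\perp\mathcal W=\operatorname{Mod}R\neq\mathcal F$.

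### 7.2. Theorem A fails for a finite-dimensional algebra

Let $R$ be the path algebra over a field of the linearly oriented quiver $A_3$. Every module is a direct sum of the uniserial modules $[a,b]$, $1\leq a\leq b\leq3$, with socle at $a$ and top at $b$. The modules $[1,b]$ are projective and the modules $[a,3]$ are injective. For indecomposable $X$ and $Y$, we have $\operatorname{Ext}^1(X,Y)\neq0$ exactly when $(X,Y)$ is one of
$$([2,2],[1,1]),\quad([2,3],[1,1]),\quad([2,3],[1,2]),\quad([3,3],[1,2]),\quad([3,3],[2,2]).$$

Let $E$ be the direct sum of the indecomposable injectives. The complete hereditary cotorsion pairs with $\mathcal H=[3,3]^\perp$ and $\mathcal L=[2,3]^\perp$ are
$$\mathcal F=\operatorname{Add}(R\oplus[3,3]),\qquad\mathcal H=\operatorname{Add}(E\oplus[1,1]),$$
$$\mathcal G=\operatorname{Add}(R\oplus[2,2]\oplus[2,3]),\qquad\mathcal L=\operatorname{Add}(E\oplus[2,2]).$$
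Since $\operatorname{Hom}([3,3],\mathcal G)=0$ and $\operatorname{Hom}([1,1],[2,2])=0$, conditions (B1) and (B2) hold. So $(\mathcal F,\mathcal L)$ is balanced. But $R$ is an indecomposable ring, $\mathcal F\ne\operatorname{Mod}R$, and $\mathcal H\neq\mathcal G$.

### 7.3. Without heredity, balance over every quiver does not give a triplet

Let $k$ be a field, $R=k[x,y]/(xy)$ and $X=R/xR$. Write $M^*=\operatorname{Hom}_k(M,k)$. The resolution $\cdots\to R\xrightarrow{y}R\xrightarrow{x}R$ of $X$ gives
$$\mathcal H:=X^\perp=\{M:M[y]=xM\},\qquad\mathcal G:={}^\perp(X^*)=\{M:M[x]=yM\}.$$
Both classes are closed under direct sums and products. We have $R,X\in\mathcal H$, and hence $R^*,X^*\in\mathcal G$. In particular $\operatorname{Proj}\subseteq\mathcal H$ and $\operatorname{Inj}\subseteq\mathcal G$.

All $\{R,X\}$-filtrations split. So $(\mathcal F,\mathcal H)$ is a complete cotorsion pair with $\mathcal F=\operatorname{Add}(R\oplus X)$.

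For a module $M$, take the universal extension $0\to(X^*)^\Lambda\to G\to M\to0$, where $\Lambda=\operatorname{Ext}^1(M,X^*)$. Then $\operatorname{Ext}^1(G,X^*)$ embeds in $\operatorname{Ext}^1((X^*)^\Lambda,X^*)=0$, so $G\in\mathcal G$. By Salce's lemma, $(\mathcal G,\mathcal L)$ is a complete cotorsion pair, where $\mathcal L=\mathcal G^\perp$.

For $L\in\mathcal L$, apply this construction to $M=E(L)/L$. The pullback $E(L)\times_MG$ is isomorphic both to $L\oplus G$ and to $(X^*)^\Lambda\oplus E(L)$. So $\mathcal L$ consists of the summands of products of copies of $R^*\oplus X^*$.

Apply the snake lemma to multiplication by $x$ on a short exact sequence. It shows that the sequence is $\operatorname{Hom}(X,-)$-exact if and only if it is $(X\otimes-)$-exact, that is, $\operatorname{Hom}(-,X^*)$-exact. Hence $(\mathcal F,\mathcal L)$ is balanced. By Theorem C, $(\mathcal F_Q,\mathcal L_Q)$ is balanced for every quiver $Q$ with an arrow.

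Nevertheless $X\in\mathcal H\setminus\mathcal G$, although $R$ is commutative, Noetherian, reduced and without nontrivial idempotents, and $\mathcal F\neq\operatorname{Mod}R$. So heredity is needed in Theorem A. Without heredity, condition (2) of Theorem C cannot be replaced by $\mathcal H=\mathcal G$.
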